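\documentclass[twoside,11pt]{article}
\usepackage{a4,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{MTP}{Mass Transference Principle}
\newtheorem*{thmO}{Theorem O}
\newtheorem*{qHR}{Question HR}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf A Duffin--Schaeffer Theorem for Hausdorff Measures with Arbitrary Moving Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
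\maketitle

\begin{abstract}
The Mass Transference Principle was introduced in order to pass from the Duffin--Schaeffer Conjecture to its Hausdorff measure analogue. When the inhomogeneous parameter may change with the denominator, there is no Lebesgue measure theorem to transfer. We prove the Hausdorff measure statement directly. If $0<s<1$ and $\sum\varphi(q)(\psi(q)/q)^s$ diverges then, for every real sequence $(y_q)$, the set of $x$ with $\|qx-y_q\|<\psi(q)$ infinitely often has infinite Hausdorff $s$-measure in every interval. Neither monotonicity nor any rate of decay is required of $\psi$. This settles, for all $0<s<1$, the Hausdorff measure form of the weak Duffin--Schaeffer Conjecture with a moving target, put forward by Hauke and Ram\'irez. The result holds for linear forms in any number of variables and for more general dimension functions. As an application, we show that moving the targets away from zero never decreases these Hausdorff measures, and that Catlin's series decides exactly when the measure is infinite for all targets.
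\end{abstract}

\section{Introduction}

\subsection{Background}

Write $\R^+:=[0,\infty)$, let $\varphi$ be Euler's function and let $\|\cdot\|$ denote the distance to $\Z$. Given $\psi:\N\to\R^+$ and a real sequence $y=(y_q)_{q\in\N}$, consider the $\limsup$ set
\[W(\psi,y):=\{x\in\R:\|qx-y_q\|<\psi(q)\text{ for infinitely many }q\in\N\}.\]
The problem of measuring this set is called \emph{homogeneous} if $y=0$ and \emph{inhomogeneous} if $y$ is constant. For general $y$ one speaks of a \emph{moving target}.

Hausdorff measures of such sets are usually computed by means of the following theorem of Beresnevich and Velani \cite{BV}. The terminology is recalled in Section~\ref{prelim}.

\begin{MTP}
Let $x_j\in\R^n$, let $r_j\to0$, and let $f$ be a dimension function with $r^{-n}f(r)$ monotonic. If $\limsup B(x_j,f(r_j)^{1/n})$ has full Lebesgue measure, then $\cH^f(B\cap\limsup B(x_j,r_j))=\cH^f(B)$ for every ball $B$.
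\end{MTP}

Allen and Beresnevich \cite{ABer} proved a version for neighbourhoods of planes, and Allen and Baker \cite{ABak} a version for neighbourhoods of sets with a local scaling property. Each of these principles needs a full measure theorem as its input.

In the homogeneous case the input is the conjecture of Duffin and Schaeffer \cite{DS}, proved by Koukoulopoulos and Maynard \cite{KM} and extended to linear forms by Ram\'irez \cite{Ram}. It says that $W(\psi,0)$ has full measure whenever
\begin{equation}\label{DSsum}
\sum_{q=1}^\infty\frac{\varphi(q)\psi(q)}{q}=\infty,
\end{equation}
even if only reduced fractions are admitted. With this coprimality condition the statement fails for certain constant targets \cite{HL}. Without it, the inhomogeneous statement was conjectured by Chow and Technau \cite{CT}. It was proved for rational targets by Beresnevich, Hauke and Velani \cite{BHV}, and in general in a recent preprint of OpenAI \cite{OAI}.

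\begin{thmO}
If $y$ is constant and \eqref{DSsum} holds, then $W(\psi,y)$ has full Lebesgue measure.
\end{thmO}

Much less is known for moving targets. Hauke and Ram\'irez \cite{HR} obtained a complete theory for simultaneous approximation in dimension three and higher. In dimension one they showed that the coprime statement is false, and they raised the following problem, which they call the weak Duffin--Schaeffer Conjecture with a moving target.

\begin{qHR}
Does \eqref{DSsum} imply that $W(\psi,y)$ has full measure for every sequence $y$?
\end{qHR}

For decreasing $\psi$, Michaud and Ram\'irez \cite{MR} proved full measure under extra divergence, for instance when $\sum\psi(q)(\log q)^{-1/2-\eps}=\infty$. Hausdorff dimension, which does not see factors such as $\varphi(q)/q$, was studied without monotonicity by Yu \cite{Yu}.

The obstacle to exact results is that many of the points $(p+y_q)/q$ may coincide, or nearly so. When $y=0$ one keeps only the reduced fractions. When $y$ is constant one can use rational approximations to $y$ to define a substitute for reduced fractions \cite{AHR,BHV,CT}. A general sequence offers no such guide. The purpose of this paper is to show that a substitute nevertheless always exists, and that it is good enough for every Hausdorff measure of dimension less than one.

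\subsection{The Main Result}

We work with one linear form in $n\geq1$ variables. Let $|\cdot|$ be the supremum norm. Given $\Psi:\Z^n\setminus\{0\}\to\R^+$ and real numbers $y=(y_\q)$, put
\[A_\q:=\{\x\in\R^n:\|\q\cdot\x-y_\q\|<\Psi(\q)\},\qquad W_n(\Psi,y):=\limsup_{|\q|\to\infty}A_\q.\]
Call a dimension function $g$ \emph{admissible} if it is positive on $(0,\infty)$ and $r^{-s}g(r)$ is non-increasing for some $0<s<1$.

\begin{theorem}\label{main}
Let $n\geq1$, let $g$ be admissible and put $f(r):=r^{n-1}g(r)$. Suppose that $\Psi:\Z^n\setminus\{0\}\to\R^+$ satisfies
\begin{equation}\label{mainsum}
\sum_{\q\neq0}\frac{\varphi(\gcd\q)}{\gcd\q}\,|\q|\,g\!\left(\frac{\Psi(\q)}{|\q|}\right)=\infty.
\end{equation}
Then, for every choice of $y$ and every ball $B$ in $\R^n$,
\[\cH^f(B\cap W_n(\Psi,y))=\infty.\]
\end{theorem}

Taking $n=1$ and $g(r)=r^s$ gives the Hausdorff measure form of Question HR.

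\begin{corollary}\label{cor1}
Let $0<s<1$ and suppose that $\sum_q\varphi(q)(\psi(q)/q)^s=\infty$. Then $\cH^s(I\cap W(\psi,y))=\infty$ for every sequence $y$ and every non-trivial interval $I$.
\end{corollary}

For constant $y$, Corollary~\ref{cor1} also follows from Theorem O and the Mass Transference Principle. For general $y$ that route would require a positive answer to Question HR for the function $q^{1-s}\psi(q)^s$, which is as arbitrary as $\psi$. Our proof does not pass through any such Lebesgue measure statement, and it uses neither \cite{KM} nor \cite{OAI}. On the other hand, it depends on the inequality $s<1$, and we make no claim about $s=1$.

Since $\sum_{q\leq X}\varphi(q)\gg X^2$, partial summation and the obvious cover yield Jarn\'ik's theorem with a moving target.

\begin{corollary}
Let $0<s<1$, let $\psi$ be non-increasing and let $y$ be arbitrary. Then $\cH^s(W(\psi,y))$ is zero or infinite according as $\sum_q q^{1-s}\psi(q)^s$ converges or diverges.
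\end{corollary}

The freedom to move the targets also gives an exact criterion without monotonicity. Theorem~\ref{catlin} below determines the functions $\Psi$ for which $\cH^f(W_n(\Psi,y))=\infty$ for all $y$. It shows that, with $f$ as in Theorem~\ref{main},
\[\cH^f(W_n(\Psi,y))\geq\cH^f(W_n(\Psi,0))\qquad\text{for all $\Psi$ and all $y$.}\]

\subsection{Structure of the paper}

Section~\ref{prelim} collects notation and standard facts. In Section~\ref{pruning} we prove two lemmas which remove the coincidences caused by large and by small primes. They are combined in Section~\ref{separation} to give our substitute for reduced fractions. Theorem~\ref{main} is proved in Section~\ref{proof}, and the exact criterion in Section~\ref{application}.

\section{Preliminaries}\label{prelim}

A \emph{dimension function} is a continuous non-decreasing function $f:\R^+\to\R^+$ with $f(0)=0$. Balls are taken in the supremum norm, so they are cubes. For $E\subset\R^n$ and $0<\rho\leq\infty$, let $\cH^f_\rho(E)$ be the infimum of $\sum f(\operatorname{diam}D_i)$ over countable covers of $E$ by balls $D_i$ of diameter at most $\rho$. Then $\cH^f:=\lim_{\rho\to0}\cH^f_\rho$ is the \emph{Hausdorff $f$-measure} and $\cH^f_\infty$ is the \emph{Hausdorff $f$-content}. We write $\cH^s$ when $f(r)=r^s$.

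The following case of He's mass transference principle for open sets \cite[Theorem 2.4 and Corollary 2.6]{He} spares us a Cantor set construction.

\begin{lemma}\label{He}
Let $f$ be a dimension function such that $r^{-n}f(r)$ is non-increasing and tends to infinity as $r\to0$. Let $E_1\supset E_2\supset\cdots$ be open subsets of $\R^n$. Suppose that, for some $c>0$,
\[\cH^f_\infty(B\cap E_N)\geq c\,(\operatorname{diam}B)^n\]
for all $N$ and all balls $B$ of diameter at most $1$. Then $\cH^f(B\cap\bigcap_NE_N)=\infty$ for every ball $B$.
\end{lemma}

Let $\T:=\R/\Z$ and $G_d:=\{u\in\T:du=0\}$. A coset of $G_d$ is called a \emph{$d$-coset}. We write $(a,b)$ and $[a,b]$ for the greatest common divisor and least common multiple, so that $G_a\cap G_b=G_{(a,b)}$ and $G_a+G_b=G_{[a,b]}$.

\begin{lemma}\label{count}
If $C$ is an $a$-coset and $C'$ is a $b$-coset, then at most $2\delta ab+(a,b)$ points of $C$ lie within distance $\delta\geq0$ of $C'$.
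\end{lemma}

\begin{proof}
The differences $x-x'$ with $x\in C$ and $x'\in C'$ cover an $[a,b]$-coset exactly $(a,b)$ times. At most $2\delta[a,b]+1$ points of this coset lie within $\delta$ of zero.
\end{proof}

A measure $\sigma$ on $\T$ has total mass $|\sigma|$ and is identified with its $1$-periodic lift to $\R$. Thus $\sigma(J)$ makes sense for an interval $J$ of any length $|J|$. From now on $p$ denotes a prime, $v_p$ the $p$-adic valuation, and $\omega(a)$ the number of distinct primes dividing $a$. We use Vinogradov's notation, the Prime Number Theorem, and Mertens' estimates
\[\sum_{p\leq X}\frac{\log p}{p-1}=\log X+O(1),\qquad\prod_{p\leq X}\Big(1-\frac1p\Big)^{-1}\ll\log(2X).\]
In particular $d/\varphi(d)\ll\log\log Q$ when $d\leq Q$ and $Q$ is large.

\section{Two pruning lemmas}\label{pruning}

Our starting point is a theorem of Rogers \cite[Chapter V]{HaRo}: a union of residue classes with given moduli is least dense when all of the residues are zero. In the present language, if $C_d$ is a $d$-coset for each $d$ in a finite set, then
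\[\#\bigcup_dC_d\ \geq\ \#\bigcup_dG_d\ \geq\ \sum_d\varphi(d).\]
(Residue systems with real residues have been used in \cite{HeR} to construct examples of Duffin--Schaeffer type.) We need this many points which are not just distinct but well separated. Rogers' induction on the primes can be adapted for the purpose, but each prime costs a factor in the separation. For $d\leq Q$ we can afford this only for the primes up to a small multiple of $\log Q$, and these are treated in Lemma~\ref{small}.

For the larger primes we run a greedy form of the induction and limit the loss of separation by a cut-off. The cut-off spoils the induction at certain pairs of points, and the main observation is that these pairs are rare if the primes are taken in a suitable random order. Random orderings are familiar from Lubell's proof of Sperner's theorem \cite{Lub}. The weighted inequality \eqref{amgm} is a standard device for GCD sums; compare \cite{BS}.

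\begin{lemma}\label{large}
Let $0<\eta,\eps<1$ and $c>0$, put $\nu:=(\eps\eta/180)^2$, and let $Q$ be sufficiently large in terms of $\eta,\eps,c$. Let $\cR\subset[1,Q]$ be a set of integers all of whose prime factors lie in $(c\log Q,Q^\nu]$. For $R\in\cR$ let $X_R$ be an $R$-coset, and let $\delta>0$ satisfy
\[\delta\sum_{R\in\cR}R\leq Q^{-\eta}.\]
Then there are subsets $X_R'\subset X_R$ such that
\begin{enumerate}[{\rm(i)}]
\item $\|x-x'\|>\delta$ whenever $x\in X'_R$, $x'\in X'_{R'}$ and $R\neq R'$; and
\item $\sum_R\#(X_R\setminus X_R')\leq\eps\sum_RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T:=Q^{\eta/10}$, so that $Q^\nu\leq T$ and $\delta\sum R\leq T^{-10}$. Points of different cosets $X_R$ are regarded as different objects, even if they coincide in $\T$.

For the primes $p\leq Q^\nu$ let $\xi_p$ be independent exponential random variables, where $\xi_p$ has rate $\log p$. Almost surely they are distinct. For $R\neq R'$ in $\cR$, let $p(R,R')$ be the prime which maximises $\xi_p$ subject to $v_p(R)\neq v_p(R')$. Call a prime $p\leq Q^\nu$ \emph{senior} for $R,R'$ if $\xi_p>\xi_{p(R,R')}$. The largest divisor of $R$ composed of senior primes equals that of $R'$, and we denote it by $k=k(R,R')$. An integer $t\geq1$ is \emph{allowed} for $R,R'$ if it is a product of distinct senior primes.

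Points $x\in X_R$ and $x'\in X_{R'}$ are \emph{$t$-close} if $\dist(x-x',G_{kt})\leq\delta$. They are \emph{linked} if they are $t$-close for some allowed $t\leq T$. They form a \emph{dangerous pair} if they are not linked but are $t$-close for some allowed $t\leq T^3$.

\medskip
\noindent\textbf{Step 1: there are few dangerous points.}
Fix $R\neq R'$, and write $\ell:=[R,R']$, $a:=R/(R,R')$ and $b:=R'/(R,R')$. Let $Z(R,R')$ be the number of $x\in X_R$ which form a dangerous pair with some point of $X_{R'}$. If $t$ is allowed, then it is coprime to $\ell/k$, and hence to $ab$. So $X_{R'}+G_{kt}$ is an $R't$-coset, and $(R,R't)=(R,R')$.

Suppose first that $\delta\ell T^6\geq\frac14$. Then $(R,R')\leq4\delta T^6RR'$. Applying Lemma~\ref{count} to each allowed $t\leq T^3$ gives
\[Z(R,R')\leq T^3\big(2\delta RR'T^3+4\delta T^6RR'\big)\leq6\delta T^9RR'.\]
Such pairs $R,R'$ contribute at most $6T^{-1}\sum R$ in total, whatever the values of the $\xi_p$.

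Now suppose that $\delta\ell T^6<\frac14$. The point $\alpha:=\ell(x-x')\in\T$ is the same for all $x\in X_R$ and $x'\in X_{R'}$. Distinct points of order at most $T^3$ are at least $T^{-6}$ apart, so at most one of them lies within $\delta\ell$ of $\alpha$. If there is one, call it $\beta$, let $t_0$ be its order, and let $\zeta$ be the unique real number with $|\zeta|\leq\delta$ and $\alpha=\beta+\ell\zeta$. These quantities do not depend on the $\xi_p$.

Let $x,x'$ be $t$-close for an allowed $t\leq T^3$. Since $\ell G_{kt}\subset G_t$, the point $\beta$ exists and $x-x'=u+\zeta$, where $u\in G_{kt}$ and $\ell u=\beta$. Thus $t_0$ divides $t$, so $t_0$ is allowed, and
\[u\in G_{kt}\cap G_{\ell t_0}=G_{kt_0}.\]
Hence $x,x'$ are $t_0$-close, and $x$ belongs to the $R't_0$-coset $X_{R'}+G_{kt_0}+\zeta$. We conclude that $Z(R,R')\leq(R,R')$, and that $Z(R,R')=0$ unless $t_0>T$ and $t_0$ is allowed.

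For $t_0$ to be allowed it must be squarefree, coprime to $ab$, and composed of primes up to $Q^\nu$. In addition, $\min_{p\mid t_0}\xi_p$ must exceed $\xi_p$ for every $p\mid ab$. This minimum is exponential with rate $\log t_0>\log T$ and is independent of the $\xi_p$ with $p\mid ab$. Let $\tau$ be an exponential variable with rate $\log T$ and put $F_\tau(m):=\prod_{p\mid m}(\tau\log p)$. Since $\mathbb P(\xi_p<r)\leq r\log p$ for $r>0$, we obtain
\begin{equation}\label{EZ}
\mathbb E\,Z(R,R')\leq(R,R')\,\mathbb E\big[F_\tau(a)F_\tau(b)\big].
\end{equation}

To sum \eqref{EZ}, put $w:=\sqrt\nu$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
2(R,R')\leq\frac{R}{b}\,w^{\omega(a)-\omega(b)}+\frac{R'}{a}\,w^{\omega(b)-\omega(a)}.
\end{equation}
The two terms are exchanged when $R$ and $R'$ are. Moreover,
\begin{align*}
\sum_{a\mid R}F_\tau(a)w^{\omega(a)}&=\prod_{p\mid R}\big(1+w\tau v_p(R)\log p\big)\leq e^{w\tau\log Q},\\
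\sum_{b}\frac{F_\tau(b)}{b\,w^{\omega(b)}}&=\prod_{p\leq Q^\nu}\Big(1+\frac{\tau\log p}{w(p-1)}\Big)\leq e^{2w\tau\log Q},
\end{align*}
where $b$ runs over the integers with no prime factor above $Q^\nu$. The triple $R,a,b$ determines $R'$, and $a=b=1$ does not occur. So the sum of the right-hand side of \eqref{EZ} over all ordered pairs is at most
\[\mathbb E\big[e^{3w\tau\log Q}-1\big]\sum_RR=\frac{\eps/6}{1-\eps/6}\sum_RR\leq\frac\eps3\sum_RR.\]
Here we used $3w\log Q=\frac\eps6\log T$. As $Q$ is large, we can therefore fix distinct values $\xi_p$ for which at most $\frac\eps2\sum R$ points belong to a dangerous pair. Delete these points.

\medskip
\noindent\textbf{Step 2: the greedy selection.}
Write $R'\prec R$ if $v_p(R')<v_p(R)$ for $p=p(R,R')$. This is a lexicographic order on $\cR$. Go through $\cR$ in increasing order, and let $X_R'$ consist of the undeleted points of $X_R$ which are not linked to a point of any $X'_{R'}$ with $R'\prec R$. By construction,
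\begin{equation}\label{notclose}
\begin{gathered}
\text{if $R\neq R'$, then $x\in X'_R$ and $x'\in X'_{R'}$}\\
\text{are not $t$-close for any allowed $t\leq T^3$.}
\end{gathered}
\end{equation}
The case $t=1$ gives (i).

It remains to count the points lost in this step. Fix $R$, a prime $p\mid R$ and an integer $0\leq e<v_p(R)$. Say that $x\in X_R$ is \emph{$(p,e)$-lost} if it is linked to a point of some $X'_{R'}$ with $p(R,R')=p$ and $v_p(R')=e$. The value $k=k(R,R')$ is the same for all these $R'$. We claim that inside each $p^{e+1}$-coset of $X_R$, the $(p,e)$-lost points occupy at most two $p^e$-cosets.

Suppose to the contrary that $x_1,x_2,x_3$ are such points in three different $p^e$-cosets. Then
\[x_i-x_i'=u_i+\zeta_i,\qquad x_i'\in X'_{R_i},\quad u_i\in G_{kt_i},\quad|\zeta_i|\leq\delta,\]
where $t_i\leq T$ is allowed for $R,R_i$. After relabelling, $|\zeta_1-\zeta_2|\leq\delta$. Put $t:=p[t_1,t_2]$, which is squarefree and at most $T^3$, and put $u:=x_1-x_2-u_1+u_2$. Then
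\[u\in G_{kp^et}\qquad\text{and}\qquad x_1'-x_2'=u-(\zeta_1-\zeta_2).\]
The order of $u$ is divisible by $p^{e+1}$, because $x_1-x_2$ has order $p^{e+1}$ and $p\nmid kt_1t_2$.

If $R_1\neq R_2$, then these integers have the same valuation at every prime $p'$ with $\xi_{p'}\geq\xi_p$. Hence $t$ is allowed for $R_1,R_2$, and $kp^e$ divides $k(R_1,R_2)$. So $x_1',x_2'$ are $t$-close, contrary to \eqref{notclose}.

If $R_1=R_2$, then $x_1'-x_2'\in G_{R_1}$ and $u\in G_{R_1t}$, so $\zeta_1-\zeta_2\in G_{R_1t}$. As $\delta R_1t<1$, this forces $\zeta_1=\zeta_2$. Then $u\in G_{R_1}$, contrary to $v_p(R_1)=e$. The claim follows.

Thus at most $2R/p$ points are $(p,e)$-lost. Summing over $p$ and $e$, the number of points of $X_R$ lost in Step 2 is at most
\[2R\sum_{p\mid R}\frac{v_p(R)}{p}\leq\frac{2R}{c\log Q}\cdot\frac{\log Q}{\log(c\log Q)}\leq\frac\eps2R.\]
Together with Step 1, this proves (ii).
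\end{proof}

The second lemma is a constructive form of Rogers' induction.

\begin{lemma}\label{small}
Let $\cP$ be a finite set of primes and $\cS$ a finite set of positive integers composed of primes in $\cP$. For $p\in\cP$ let $\ell_p\in\N$ and $0\leq\kappa_p<1$. Put $E_p:=\{v_p(S):S\in\cS\}$ and $L:=\prod_{p\in\cP}p^{\ell_p}$, and assume that
\begin{equation}\label{kappa}
\sum_{e'\in E_p,\ e'<e}p^{-\min\{e-e',\ell_p\}}\leq\kappa_p\qquad(p\in\cP,\ e\in E_p).
\end{equation}
For $S\in\cS$ let $V_S\subset\T$ be a $G_S$-invariant Borel set which meets each $SL$-coset in at most one $S$-coset. Then there are Borel functions $h_S\geq0$, vanishing outside $V_S$, such that
\begin{enumerate}[{\rm(i)}]
\item $\sum_Sh_S\leq1$;
\item $h_S$ has mean $\prod_{p\mid S}(1-\kappa_p)$ on every $S$-coset in $V_S$; and
\item if $S>1$ has largest prime factor $P$, then there is a $G_P$-invariant Borel function $h_S^*\geq h_S$ with mean $\prod_{p\mid S,\,p\neq P}(1-\kappa_p)$ on every $S$-coset in $V_S$.
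\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\#\cP$. If $\cP$ is empty, then $\cS\subset\{1\}$ and we take $h_1:=\mathbf 1_{V_1}$. Otherwise let $p$ be the largest element of $\cP$.

Fix $e\in E_p$ and let $\pi_e(x):=p^{e+\ell_p}x$. Consider those $S\in\cS$ of the form $S=p^eS'$ with $p\nmid S'$. The set $\pi_e(V_S)$ is $G_{S'}$-invariant and meets each $S'Lp^{-\ell_p}$-coset in at most one $S'$-coset. The induction hypothesis, applied to these sets, supplies functions $\tilde h_{S'}$. Put
\[h_S^\circ:=\mathbf 1_{V_S}\cdot(\tilde h_{S'}\circ\pi_e),\qquad H_e:=\sum_{v_p(S)=e}h_S^\circ.\]
Then $H_e\leq1$. Also, $h_S^\circ$ is $G_{p^e}$-invariant and has mean $\prod_{p'\mid S'}(1-\kappa_{p'})$ on each $S$-coset in $V_S$. The map $\pi_e$ is constant on a $p^{e+\ell_p}$-coset, and each of these $V_S$ meets such a coset in at most $p^e$ points. So the sum of $H_e$ over the coset is at most $p^e$.

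It follows that, for $e'<e$, the mean of $H_{e'}$ on any $p^e$-coset is at most $p^{-\min\{e-e',\ell_p\}}$. Let
\[U_e:=\prod_{e'\in E_p,\ e'<e}(1-H_{e'}),\]
and let $\overline U_e(x)$ be the mean of $U_e$ on $x+G_{p^e}$. By \eqref{kappa} we have $\overline U_e\geq1-\kappa_p$. For $v_p(S)=e$, define
\[h_S:=h_S^\circ\quad\text{if }e=0,\qquad h_S:=(1-\kappa_p)\,h_S^\circ\,U_e/\overline U_e\quad\text{if }e\geq1.\]
In both cases $h_S\leq h_S^\circ U_e$. Hence $\sum_Sh_S\leq\sum_eH_eU_e=1-\prod_e(1-H_e)\leq1$, which is (i). Averaging first over $G_{p^e}$ gives (ii). For (iii), take $h_S^*:=h_S^\circ$ if $e\geq1$, and $h_S^*:=\mathbf 1_{V_S}\cdot(\tilde h^*_{S}\circ\pi_0)$ if $e=0$.
\end{proof}

\section{The Separation Lemma}\label{separation}

Given $K\in\N$, call $\cD\subset\N$ \emph{$K$-spaced} if, for all $d,d'\in\cD$ and all $p$, the number $p^{|v_p(d)-v_p(d')|}$ is either $1$ or at least $K$. Sorting integers by the residues of $v_p(d)$ modulo $K$, for $p<K$, shows that $\N$ is a finite union of $K$-spaced sets.

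The measure $\sigma$ below plays the role that counting measure on the reduced fractions plays in the homogeneous theory.

\begin{lemma}[Separation Lemma]\label{sep}
Given $0<\eta,\eps<1$, there exist $K,Q_0,C_1\geq1$ with the following property. Let $Q\geq Q_0$, let $\cD\subset[1,Q]$ be non-empty and $K$-spaced, and let $C_d$ be a $d$-coset for each $d\in\cD$. Put $\Phi:=\sum_{d\in\cD}\varphi(d)$ and $d_0:=\min\cD$. Then there is a measure $\sigma$ on $\bigcup_dC_d$, with $|\sigma|\leq\Phi$, such that every interval $J\subset\R$ satisfies
\begin{enumerate}[{\rm(i)}]
\item $\sigma(J)\leq C_1+Q^\eta\Phi|J|$;
\item $\sigma(J)\ll\Phi|J|\log(2+1/|J|)$ if $|J|\geq1/d_0$; and
\item $\sigma(J)\geq\frac12\Phi|J|$ if $|J|\geq\max\{\eps,4/d_0\}$.
\end{enumerate}
The implied constant in {\rm(ii)} is absolute.
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Put $\eps_1:=\eps/100$, and take $K$ so large that $4\#\{p\leq K\}/K\leq\eps_1$. Let $\nu$ be the exponent in Lemma~\ref{large} for the parameters $\eta/5$, $\eps_1^2$ and $c=\eta/25$. Set
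\[z:=\frac{\eta}{25}\log Q,\qquad\rho:=Q^{-\eta/2}\Big(\sum_{d\in\cD}d\Big)^{-1}.\]
Factorise each $d\in\cD$ as $d=mRS$, where the prime factors of $S$ are at most $z$, those of $R$ lie in $(z,Q^\nu]$, and those of $m$ exceed $Q^\nu$. Since $mR$ has at most $\log Q/\log z$ prime factors, we have $\varphi(mR)\geq mR/2$ for large $Q$.

For $p\leq z$ choose $\ell_p$ with $(\log Q)^4\leq p^{\ell_p}\leq(\log Q)^5$. Then $L:=\prod_{p\leq z}p^{\ell_p}$ satisfies $\log L\leq(5+o(1))z$, and so $L\leq Q^{\eta/4}$. Put
\[\kappa_p:=\min\Big\{\frac1{p-1}+\frac1{p^2},\ \frac3K\Big\}\leq\frac12.\]
Then \eqref{kappa} holds for any collection of the factors $S$. Indeed, as $\cD$ is $K$-spaced, the terms with $e-e'\leq\ell_p$ sum to at most $\min\{1/(p-1),2/K\}$. The remaining terms sum to at most $2(\log Q)^{-3}\leq\min\{p^{-2},K^{-1}\}$. Note also that $\prod_{p\mid S}(1-\kappa_p)\gg\varphi(S)/S$.

\medskip
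\noindent\textbf{Step 1: the factor $R$.}
Fix $m$ and $S$. Multiplication by $mSL$ maps $C_{mRS}$ onto an $R$-coset $X_R$, and its fibres are $mS$-cosets. With $\delta:=2mSL\rho$ we have
\[\delta\sum_RR\leq2LQ^{-\eta/2}\leq Q^{-\eta/5}.\]
Apply Lemma~\ref{large}, and let $C_d'\subset C_d$ be the preimage of $X_R'$. Call $d$ \emph{good} if $\#C_d'\geq(1-\eps_1)d$. The sum of those $R$ for which $d$ is not good is at most $\eps_1\sum R$. Since $R/2\leq\varphi(R)\leq R$, summing over $m$ and $S$ gives
\begin{equation}\label{good}
\sum_{d\text{ good}}\varphi(d)\geq(1-2\eps_1)\Phi.
\end{equation}

Let $V_{m,S}$ be the union of the open arcs $B(x,\rho)$, where $x\in C_d'$ and $d=mRS$ is good. Suppose that two of its points, $x+\zeta$ and $x'+\zeta'$ with $|\zeta|,|\zeta'|<\rho$, differ by an element of $G_{mSL}$. Then $\|mSL(x-x')\|<\delta$. By Lemma~\ref{large}(i) and the inequality $\delta<1/R$, the points $x,x'$ come from the same $d$ and lie in the same $mS$-coset. As $\delta<1$, it follows that $\zeta=\zeta'$. Thus the arcs forming $V_{m,S}$ are disjoint, and $V_{m,S}$ meets each $mSL$-coset in at most one $mS$-coset.

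\medskip
\noindent\textbf{Step 2: the factor $S$.}
Fix $m$ only, and apply Lemma~\ref{small} to the images of the sets $V_{m,S}$ under multiplication by $m$. For good $d=mRS$, define measures on $C_d'$ by
\[\lambda_d(\{x\}):=\frac1{2\rho}\int_{B(x,\rho)}h_S(mu)\,du,\qquad\sigma_d:=\frac{\varphi(d)}{|\lambda_d|}\,\lambda_d.\]
Both are $G_m$-invariant, and the atoms of $\lambda_d$ have mass at most $1$. By Lemma~\ref{small}(ii),
\begin{equation}\label{lambdamass}
|\lambda_d|=\#C_d'\prod_{p\mid S}(1-\kappa_p)\gg\varphi(d),
\end{equation}
and so $\sigma_d(J)\ll\lambda_d(J)$ for all $J$. Let $\sigma^{(m)}$ be the sum of $\sigma_d$ over the good $d$ with this value of $m$. Lemma~\ref{small}(i) and the disjointness of the arcs in each $V_{m,S}$ give
\begin{equation}\label{packing}
\sigma^{(m)}(J)\ll1+|J|/\rho.
\end{equation}

We next show that, for good $d$,
\begin{align}
\sigma_d(J)&\ll\varphi(d)|J|\log(2+1/|J|)&&\text{if }|J|\geq1/d,\label{upper}\\
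\sigma_d(J)&\geq\varphi(d)\big(|J|-1/d-2\eps_1\big)&&\text{for all }J.\label{lower}
\end{align}
By periodicity we may assume that $|J|<1$. Let $P$ be the largest prime factor of $S$, with $P:=1$ if $S=1$. When $S>1$, Lemma~\ref{small}(iii) provides a $G_P$-invariant measure $\sigma_d^*\geq\sigma_d$ of mass $\varphi(d)/(1-\kappa_P)$.

If $|J|\geq1/P$, then $\sigma_d^*(J)\leq4\varphi(d)|J|$. If $1/d\leq|J|<1/P$, then
\[\sigma_d(J)\ll d|J|\ll\varphi(d)|J|\log(2P).\]
This proves \eqref{upper}. As for \eqref{lower}, if $P>K$ then it follows from
\[\sigma_d(J)\geq\sigma_d^*(J)-\kappa_P|\sigma^*_d|\geq|\sigma_d^*|\big(|J|-4/K\big).\]
If $P\leq K$, then \eqref{lambdamass} and the choice of $K$ give $|\lambda_d|\geq(1-2\eps_1)d$. Since $\lambda_d$ is at most counting measure on $C_d$, we get $\lambda_d(J)\geq d|J|-1-2\eps_1d$, and \eqref{lower} follows again.

\medskip
\noindent\textbf{Step 3: the factor $m$.}
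Let $\tilde\sigma:=\sum_m\sigma^{(m)}$ and $N:=\lfloor1/\rho\rfloor$, so that $|\tilde\sigma|\leq\Phi\leq N\leq Q^3$. The $j$th Fourier coefficient of $\sigma^{(m)}$ vanishes unless $m\mid j$. An integer $j$ with $0<|j|<N$ has at most $2^{3/\nu}$ divisors composed of primes exceeding $Q^\nu$. Let $\Delta(u):=\sum_{|j|<N}(1-|j|/N)e^{2\pi iju}$ be the Fej\'er kernel. The Cauchy--Schwarz inequality, applied at each non-zero frequency, gives
\[\iint\Delta(u-u')\,d\tilde\sigma\,d\tilde\sigma\leq\Phi^2+2^{3/\nu}\sum_m\iint\Delta(u-u')\,d\sigma^{(m)}d\sigma^{(m)}\ll2^{3/\nu}N\Phi.\]
The last inequality uses \eqref{packing} and $\Delta(u)\ll\min\{N,N^{-1}\|u\|^{-2}\}$. Now $\Delta\geq0$, and $\Delta(u)\gg N$ when $\|u\|\leq\rho/2$. Therefore
\[\int_\T\tilde\sigma\big([u-\tfrac\rho2,u+\tfrac\rho2]\big)\,d\tilde\sigma(u)\ll2^{3/\nu}\Phi.\]
Let $C_1$ be a sufficiently large multiple of $2^{3/\nu}/\eps_1$, and let $\sigma$ be the restriction of $\tilde\sigma$ to the points at which the integrand is at most $C_1$. By Markov's inequality, $|\tilde\sigma|-|\sigma|\leq\eps_1\Phi$.

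Every interval of length $\rho/2$ has $\sigma$-measure at most $C_1$. Also, $1/\rho\ll Q^{\eta/2}\Phi\log\log Q$. This gives (i) for large $Q$. Property (ii) follows on summing \eqref{upper}. Finally, if $|J|\geq\max\{\eps,4/d_0\}$, then \eqref{good} and \eqref{lower} give
\[\sigma(J)\geq(1-2\eps_1)\Phi\big(|J|-1/d_0-2\eps_1\big)-\eps_1\Phi(|J|+1)\geq\tfrac12\Phi|J|.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Strategy}

Let $0<s<1$ be such that $r^{-s}g(r)$ is non-increasing, and normalise so that $g(1)=1$. In this section implied constants depend only on $n$ and $s$. Fix a ball $B$ of diameter $\lambda\leq1$ and an integer $N$, and put $E_N:=\bigcup_{|\q|\geq N}A_\q$. By Lemma~\ref{He}, it is enough to prove that
\begin{equation}\label{goal}
\cH^f_\infty(B\cap E_N)\gg\lambda^n.
\end{equation}
We shall find a number $\Theta>0$ and a measure $\mu$, carried by $B\cap E_N$, such that
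\begin{equation}\label{wanted}
\mu(B)\gg\Theta\lambda^n\qquad\text{and}\qquad\mu(D)\ll\Theta f(\operatorname{diam}D)\quad\text{for all balls }D.
\end{equation}
Summing the second inequality over any cover of $B\cap E_N$ then gives \eqref{goal}.

\subsection{Selecting the vectors $\q$}

Choose $1=r_0>r_1>\cdots$ with $g(r_i)=2^{-i}$. By admissibility,
\begin{equation}\label{radii}
r_k/r_i\leq2^{-(k-i)/s}\qquad(k\geq i).
\end{equation}
Write each $\q$ with $\Psi(\q)>0$ as $\q=d\bv$, where $d=\gcd\q$. Let $i(\q)$ be the least $i\geq0$ for which
\[r_i\leq\Psi(\q)/|\q|\qquad\text{and}\qquad\varphi(d)|\bv|2^{-i}\leq1,\]
and put $\theta(\q):=\varphi(d)|\bv|2^{-i(\q)}$. By minimality, $2\theta(\q)$ is at least the minimum of $1$ and the corresponding term of \eqref{mainsum}. Hence $\sum\theta(\q)=\infty$.

The series still diverges after we discard those $\q$ with $\theta(\q)<|\q|^{-n-1}$. Since $\sqrt d/2\leq\varphi(d)\leq d$, the remaining vectors satisfy
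\begin{equation}\label{sizes}
2^{i(\q)/(n+2)}\leq|\q|\leq4^{i(\q)+1}.
\end{equation}
Next, split the vectors into $2n$ classes according to the position and sign of a largest coordinate, and keep a class on which the series diverges. By symmetry we may assume that $q_1=|\q|$ throughout. Distinct primitive vectors $\bv$ are now linearly independent.

Put $\alpha:=(1-s)/2$, and let $K,Q_0,C_1$ be given by Lemma~\ref{sep} with
\[\eta:=\frac{\alpha}{4(n+2)},\qquad\eps:=\frac\lambda2.\]
One more splitting allows us to assume that all of the numbers $\gcd\q$ lie in a single $K$-spaced set.

Take $k_0$ large in terms of $\lambda$, and then $i_0$ large in terms of $k_0,\lambda,N,Q_0$ and $g$. By \eqref{sizes}, only finitely many vectors have $i(\q)<i_0$. So we can choose a finite set $\cQ$ of the remaining vectors, all with $i(\q)\geq i_0$, for which
\[\Theta:=\sum_{\q\in\cQ}\theta(\q)\]
is as large as we please in terms of $C_1$ and $\lambda$. By \eqref{sizes}, every $\q\in\cQ$ has $|\q|\geq\max\{N,8/\lambda\}$.

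\subsection{The density $F$}

For a primitive vector $\bv$ and $i\geq i_0$, let
\[\cD_{\bv,i}:=\{d\in\N:d\bv\in\cQ,\ i(d\bv)=i\},\qquad\Theta_{\bv,i}:=\sum_{d\in\cD_{\bv,i}}\theta(d\bv).\]
We consider only those pairs for which $\cD_{\bv,i}$ is non-empty. Apply Lemma~\ref{sep} to $\cD_{\bv,i}$, with $Q=4^{i+1}$ and $C_d=\{u\in\T:du=y_{d\bv}\}$. Call the resulting measure $\sigma_{\bv,i}$, and note that $\Theta_{\bv,i}=2^{-i}|\bv|\Phi$. Define $\Z^n$-periodic functions
\[F_{\bv,i}(\x):=\frac{2^{-i}}{2r_i}\,\sigma_{\bv,i}\big((\bv\cdot\x-|\bv|r_i,\ \bv\cdot\x+|\bv|r_i)\big),\qquad F:=\sum_{\bv,i}F_{\bv,i}.\]
If $F_{\bv,i}(\x)>0$, then $\|\q\cdot\x-y_\q\|<|\q|r_i\leq\Psi(\q)$ for some $\q\in\cQ$. So $F$ vanishes outside $E_N$.

We study $F$ along lines parallel to the first coordinate vector $\be$. Write $\x=(t,\x')$ and fix $\x'$. Define a $1$-periodic measure on $\R$ by
\[m_{\bv,i}(I):=2^{-i}\sigma_{\bv,i}\big(\{\bv\cdot(t,\x'):t\in I\}\big).\]
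The set in braces is a translate of $|\bv|I$. Hence $m_{\bv,i}$ has mass at most $\Theta_{\bv,i}$ per period, and
\[F_{\bv,i}(t,\x')=\frac1{2r_i}\,m_{\bv,i}\big((t-r_i,t+r_i)\big).\]

Let $I$ be an interval of length $h\leq6$. If $h\geq2^{-i/(n+2)}$, then $|\bv|h\geq1/d_0$ by \eqref{sizes}, and Lemma~\ref{sep}(ii) gives
\begin{equation}\label{coarse}
m_{\bv,i}(I)\ll\Theta_{\bv,i}\,h^{1-\alpha}.
\end{equation}
For smaller $h$ we have $Q^\eta\leq2^{4i\eta}\leq h^{-\alpha}$, and we use Lemma~\ref{sep}(i). In either case,
\begin{equation}\label{fine}
m_{\bv,i}(I)\ll C_12^{-i}+\Theta_{\bv,i}\,h^{1-\alpha}.
\end{equation}
If $h=\lambda/2$, then Lemma~\ref{sep}(iii) gives $m_{\bv,i}(I)\geq\Theta_{\bv,i}\lambda/4$. Apply this to the middle half of the first side of $B$. As $r_i\leq\lambda/4$, integrating over $\x'$ and summing over $\bv$ and $i$ gives
\begin{equation}\label{massB}
\int_BF\geq\tfrac14\Theta\lambda^n.
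\end{equation}

\subsection{The energy of $F$}

For $k\geq0$ put
\[M_k(\x):=\int_{-r_k}^{r_k}F(\x+u\be)\,du.\]
Let $\beta:=(1-\alpha)/s-1>0$. By \eqref{radii} we have $2^kr_k^{1-\alpha}\leq2^{-\beta k}$. We claim that
\begin{equation}\label{energy}
\sum_{k\geq k_0}2^k\int_{[0,1]^n}FM_k\ll C_1\Theta+2^{-\beta k_0}\Theta^2.
\end{equation}
The integral on the left is the sum of the quantities
\[I_k(\bv,i;\bv',j):=\int_{[0,1]^n}\int_{-r_k}^{r_k}F_{\bv,i}(\x)F_{\bv',j}(\x+u\be)\,du\,d\x,\]
which are symmetric in the two pairs of indices.

\medskip
\noindent\emph{Case 1: $\bv\neq\bv'$.}
The map $\x\mapsto(\bv\cdot\x,\bv'\cdot\x)$ sends Lebesgue measure on $\T^n$ to Lebesgue measure on $\T^2$. Therefore
\[I_k(\bv,i;\bv',j)\leq2r_k\Theta_{\bv,i}\Theta_{\bv',j}.\]
These terms contribute $O(2^{-\beta k_0}\Theta^2)$ to \eqref{energy}.

\medskip
\noindent\emph{Case 2: $\bv=\bv'$.}
By symmetry assume that $j\geq i$, and put $h:=\max\{r_i,r_k\}$. For fixed $\x'$, the integral over $t$ and $u$ equals
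\[\int_{[0,1)}\frac1{2r_i}\int_{|t-c|<r_i}\int_{|t'-t|\leq r_k}F_{\bv,j}(t',\x')\,dt'\,dt\,dm_{\bv,i}(c).\]
Here $|t'-c|\leq2h$. For given $c$ and $t'$, the variable $t$ is confined to a set of measure at most $2\min\{r_i,r_k\}$. Since $r_j\leq h$, the expression is at most
\[\Theta_{\bv,i}\min\{1,r_k/r_i\}\,\sup_c\,m_{\bv,j}([c-3h,c+3h]).\]
By \eqref{fine} it follows that
\[I_k(\bv,i;\bv,j)\ll C_1\Theta_{\bv,i}\,2^{-j}\min\{1,r_k/r_i\}+\Theta_{\bv,i}\Theta_{\bv,j}\,r_k^{1-\alpha}.\]
The second term again contributes $O(2^{-\beta k_0}\Theta^2)$. For the first, \eqref{radii} and $s<1$ give
\[\sum_{j\geq i}\sum_{k\geq0}2^{k-j}\min\{1,r_k/r_i\}\ll\sum_{j\geq i}2^{i-j}\ll1,\]
so it contributes $O(C_1\Theta)$. This proves \eqref{energy}.

\subsection{The measure of an arbitrary ball}

As $i_0$ is large, we have $r_k\geq2^{-i_0/(n+2)}\geq r_{i_0}$ for all $k<k_0$. By \eqref{coarse} there is therefore a constant $C_2\geq1$, depending only on $n$ and $s$, such that
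\begin{equation}\label{regular}
M_k(\x)\leq C_2\Theta2^{-k}
\end{equation}
for all $\x$ and all $k<k_0$. Let $Y$ be the set of $\x$ at which \eqref{regular} fails for some $k\geq k_0$. By \eqref{energy} and periodicity,
\[\int_{B\cap Y}F\leq\frac1\Theta\sum_{k\geq k_0}2^k\int_{[0,1]^n}FM_k\ll C_1+2^{-\beta k_0}\Theta.\]
Our choices of $k_0$ and $\Theta$ make the left-hand side at most $\frac18\Theta\lambda^n$. Let $\mu$ be the measure with density $F\mathbf 1_{B\setminus Y}$. It is carried by $B\cap E_N$, and $\mu(B)\geq\frac18\Theta\lambda^n$ by \eqref{massB}.

Now let $D$ be a ball of diameter $h$. If $h>1$, then $\mu(D)\leq\Theta\leq\Theta f(h)$. Otherwise choose $k$ with $r_{k+1}<h\leq r_k$, and consider a segment of $D$ parallel to $\be$. Either it lies in $Y$, or it contains a point $\x\notin Y$. In the latter case the integral of $F$ along it is at most
\[M_k(\x)\leq C_2\Theta2^{-k}\leq2C_2\Theta g(h).\]
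Integrating over the other coordinates gives $\mu(D)\leq2C_2\Theta h^{n-1}g(h)=2C_2\Theta f(h)$. Thus \eqref{wanted} holds, and Theorem~\ref{main} is proved.\qed

\section{An application of Theorem~\ref{main}: Catlin's criterion}\label{application}

Catlin \cite{Cat} proposed a series which decides the Lebesgue measure of $W(\psi,0)$, and his conjecture was confirmed in \cite{KM}. We show that its Hausdorff measure analogue governs all targets at once. The proof uses a moving target even when $y$ is constant.

\begin{theorem}\label{catlin}
Let $n$, $g$ and $f$ be as in Theorem~\ref{main}, and let $\Psi:\Z^n\setminus\{0\}\to\R^+$ be arbitrary. The following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $\displaystyle\sum_{\q\neq0}\frac{\varphi(\gcd\q)}{\gcd\q}\,|\q|\,\sup_{t\in\N}g\!\left(\frac{\Psi(t\q)}{t|\q|}\right)=\infty$;
\item $\cH^f(B\cap W_n(\Psi,y))=\infty$ for every $y$ and every ball $B$;
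\item $\cH^f(W_n(\Psi,0))>0$.
\end{enumerate}
In particular, $\cH^f(W_n(\Psi,y))\geq\cH^f(W_n(\Psi,0))$ for every $y$.
\end{theorem}

\begin{proof}
If $\Psi(\q)/|\q|$ does not tend to zero, then the series diverges and $W_n(\Psi,y)=\R^n$, so all three statements hold. Assume that it does tend to zero. Then $\varrho(\q):=\sup_t\Psi(t\q)/(t|\q|)$ tends to zero, and the supremum is attained at some $t=t(\q)$.

Suppose that (a) holds. With $t=t(\q)$, put
\[\Psi^*(\q):=\Psi(t\q)/t=|\q|\varrho(\q),\qquad y^*_\q:=y_{t\q}/t.\]
If $\|\q\cdot\x-y^*_\q\|<\Psi^*(\q)$, then $\|t\q\cdot\x-y_{t\q}\|<\Psi(t\q)$. Hence $W_n(\Psi^*,y^*)\subset W_n(\Psi,y)$. Since $\Psi^*$ satisfies \eqref{mainsum}, Theorem~\ref{main} gives (b). Clearly (b) implies (c).

Finally, suppose that the series in (a) converges. Rational hyperplanes are $\cH^f$-null, so consider a point $\x\in W_n(\Psi,0)\cap[0,1]^n$ which lies on none of them. Dividing a solution $(\q,a)\in\Z^n\times\Z$ of $|\q\cdot\x-a|<\Psi(\q)$ by the greatest common divisor of its coordinates produces a solution of
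\begin{equation}\label{slab}
|\q\cdot\x-a|<|\q|\varrho(\q),\qquad\gcd(\q,a)=1.
\end{equation}
Each solution of \eqref{slab} arises only finitely often in this way, because $\q\cdot\x\neq a$ and $\Psi(t\q)/t\to0$ as $t\to\infty$. So $\x$ satisfies \eqref{slab} for infinitely many $\q$.

For large $|\q|$, there are $O(|\q|\varphi(\gcd\q)/\gcd\q)$ values of $a$ for which the slab \eqref{slab} meets $[0,1]^n$. Each of these intersections is covered by $O(\varrho(\q)^{1-n})$ balls of diameter $\varrho(\q)$. The sum of $f(\operatorname{diam}D)$ over all such balls $D$ with $|\q|\geq N$ is thus bounded by a constant times a tail of the series in (a). Letting $N\to\infty$ and using periodicity, we obtain $\cH^f(W_n(\Psi,0))=0$. Hence (c) implies (a).
\end{proof}

\end{document}
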